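\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}

\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\Z}{\mathbb{Z}}

\title{\bf A short proof that Steiner triple systems\\ can have high chromatic index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bryant, Colbourn, Horsley and Wanless proved that, if $v\equiv3\pmod 6$, $v\ge15$ and $v\notin\{45,75,129,513\}$, then some Steiner triple system of order $v$ has chromatic index at least $(v+3)/2$. Their proof depends on a computer check up to $2^{19}$, a result on sparsely totient numbers, and an enumeration of designs of order $21$. We give a shorter, self-contained proof that uses none of these and can be checked entirely by hand. We also sharpen their bound on the number of disjoint parallel classes to $O(v/\log v)$.
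\end{abstract}

\section{Introduction}

A \emph{Steiner triple system} of order $v$ consists of $v$ \emph{points} and a family of $3$-sets of points, the \emph{triples}, covering every pair of points exactly once. A \emph{parallel class} is a set of triples that partitions the points, and parallel classes are \emph{disjoint} if no two of them share a triple. The \emph{chromatic index} of the system is the least number of colours in a colouring of the triples under which intersecting triples have different colours.

When $v\equiv3\pmod6$, the least possible chromatic index is $(v-1)/2$, by the solution of Kirkman's schoolgirl problem \cite{RW}. A conjecture of Rosa (see \cite{BCHW}) predicts that for these orders the chromatic index never exceeds $(v+3)/2$. A system with no parallel class needs at least $(v+3)/2$ colours, and Bryant and Horsley \cite{BH} found such systems for a sparse infinite set of orders. Bryant, Colbourn, Horsley and Wanless \cite{BCHW} then showed that this many colours can be needed for all but finitely many orders. The purpose of this note is to simplify the proof of their theorem.

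\begin{theorem}[\cite{BCHW}]\label{main}
Let $v\equiv3\pmod6$ be a positive integer not in $\{45,75,129,513\}$. Some Steiner triple system of order $v$ has chromatic index at least $(v+3)/2$ if and only if $v\ge15$.
\end{theorem}

We keep the strategy of \cite{BCHW}, which is to limit the number of disjoint parallel classes by summing the points of a class in an abelian group. For $v\notin\{21,33\}$ we also keep the systems of that paper, which modify a construction of Schreiber \cite{Sch} and Wilson \cite{Wil}. In particular, Lemma~\ref{classes} and the idea of its proof are from \cite{BCHW}. The simplifications are in three places.

First, the systems are obtained in \cite{BCHW} by splitting a cubic graph into Cayley graphs, one for each divisor $d>1$ of $v-2$, finding $1$-factorisations of these case by case, and reassembling them. We write the triples down directly from a colouring of the cycles of one permutation. A similar colouring, for even cycles only, appears in \cite{BH}.

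Second, and most importantly, the inequality on which the theorem rests is verified in \cite{BCHW} by computer for $v-2<2^{19}$, and is extended to larger orders using a result of Masser and Shiu \cite{MS}. We prove it for all the required orders at once (Lemma~\ref{count}). The only obstacles are cycles of length $3$, $5$ or $7$. These arise from five primes, and their total cost is less than the largest of those primes that divides $v-2$.

Third, order $21$ is settled in \cite{BCHW} by quoting systems from an enumeration by Mathon and Rosa \cite{MR}, and order $33$ by a separate example. We handle both orders in one short lemma using the construction of Bose \cite{Bose}.

The description by cycles also gives the next result in a few lines. The bound obtained in \cite{BCHW} is $O(v\log\log v/\log v)$.

\begin{theorem}\label{few}
There are Steiner triple systems of all orders $v\equiv3\pmod6$ in which every set of disjoint parallel classes has size $O(v/\log v)$.
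\end{theorem}

Both theorems are proved in Section~\ref{proofs}, without assuming any result from the works cited. We write $\Z_n$ for the integers modulo $n$ and $\phi$ for Euler's function, and recall that $\phi(ab)\ge\phi(a)\phi(b)$ for all positive integers $a$ and $b$.

\section{Proof of Theorems \ref{main} and \ref{few}}\label{proofs}

Let $k\ge1$, and put $v=6k+3$, $n=6k+1$ and $U=\Z_n\setminus\{0\}$. Our aim is a system of order $v$ with at most $k$ disjoint parallel classes.

\begin{definition}
Multiplication by $2$ permutes the $3k$ pairs $\pm x=\{x,-x\}$ with $x\in U$. By a \emph{cycle} we mean a cycle of this permutation. Let $f$ be the number of cycles of odd length.
\end{definition}

No cycle has length $1$, because $x\ne0$ and $3x\ne0$ for all $x\in U$.

\begin{construction}\label{sts}
Colour the successive pairs of each even cycle $1,2,\dots,1,2$, and those of each odd cycle $0,1,2,\dots,1,2$. Let $c(x)$ be the colour of $\pm x$. Then $c(x)\neq c(2x)$, and we let $c'(x)$ be the third colour. On the $v$ points $U\cup\{\infty_0,\infty_1,\infty_2\}$ take as triples $\{\infty_0,\infty_1,\infty_2\}$, all $3$-subsets of $U$ with sum $0$, and the sets
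\[
A_x=\{\infty_{c(x)},\,-x,\,2x\},\qquad
B_x=B_{-x}=\{\infty_{c'(x)},\,2x,\,-2x\}\qquad(x\in U).
\]
\end{construction}

This is a Steiner triple system. Indeed, distinct $a,b\in U$ lie in the triple $\{a,b,-a-b\}$ unless $-a-b$ equals $0$, $a$ or $b$. In those cases they lie instead in $B_{a/2}$, $A_{-a}$ or $A_{-b}$ respectively, and in every case they lie in no other triple. Each point of $U$ can be written as $2x$, and the triples joining it to an infinite point are $A_x$, $A_{-2x}$ and $B_x$. These contain $\infty_{c(x)}$, $\infty_{c(2x)}$ and $\infty_{c'(x)}$, so each infinite point occurs once. Two infinite points lie together only in $\{\infty_0,\infty_1,\infty_2\}$.

\begin{lemma}\label{classes}
The system of Construction~\ref{sts} has at most $3f+1$ disjoint parallel classes.
\end{lemma}

\begin{proof}
Mark $\{\infty_0,\infty_1,\infty_2\}$, the triples $A_x$ through $\infty_0$, and the triples $B_x$ through $\infty_1$. Each odd cycle has one pair $\pm x$ with $c(x)=0$ and one with $c'(x)=1$, while even cycles have neither. So $1+2f+f$ triples are marked, and it is enough to show that every parallel class contains one of them.

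Suppose that a parallel class contains none. Let the \emph{weight} of a triple be the sum of its points in $U$. Then $A_x$ has weight $x$, and all other kinds of triple have weight $0$. The weights in the class add up to $\sum_{x\in U}x=0$. Being unmarked, its triple through $\infty_0$ has weight $0$ and its triple through $\infty_1$ is $A_x$ for some $x\in U$. Its triple through $\infty_2$ therefore has weight $-x$, and so is $A_{-x}$. But $A_x$ and $A_{-x}$ contain the same infinite point, a contradiction.
\end{proof}

The link with arithmetic is the following observation:
\begin{equation}\label{period}
\text{the length of the cycle through $\pm x$ divides $j$}
\iff (2^j-1)x=0\ \text{ or }\ (2^j+1)x=0.
\end{equation}

\begin{proof}[Proof of Theorem \ref{few}]
For a positive integer $a$, the equation $ax=0$ has at most $a$ solutions in $\Z_n$. So, by \eqref{period}, at most $2^j$ pairs lie on cycles of length $j$. Hence at most $2\sqrt n$ cycles have length at most $\frac12\log_2n$. As there are fewer than $n/2$ pairs, at most $n/\log_2n$ cycles are longer. Thus $f\le2\sqrt n+n/\log_2n$, and Lemma~\ref{classes} gives the result.
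\end{proof}

For Theorem~\ref{main} we need an exact comparison between $f$ and $k$.

\begin{lemma}\label{count}
If $n\notin\{7,19,31,43,73,127,511\}$, then $3f+1\le k$.
\end{lemma}

\begin{proof}
Give a cycle of length $j$ the \emph{score} $j$ if $j$ is even and $j-9$ if $j$ is odd. The scores add up to $3k-9f$, so we must show that their sum is positive.

By \eqref{period}, the length of the cycle through $\pm x$ depends only on the additive order $d$ of $x$. Call it $\ell(d)$, and note that $\ell(d)$ divides $\ell(n)$. For $j=3,5,7,9$ the numbers $2^j-1$ and $2^j+1$ are
\[
7,\ 3^2;\qquad 31,\ 3\cdot11;\qquad 127,\ 3\cdot43;\qquad 7\cdot73,\ 3^3\cdot19.
\]
By our hypothesis, and since $n\equiv1\pmod6$, none of these is divisible by $n$. So $\ell(n)$ is even or at least $11$. The $\phi(n)/2$ pairs of generators of $\Z_n$ therefore make up cycles of positive score. Let $S>0$ be the total score of these cycles.

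We may assume that some cycle has negative score, that is, has length $3$, $5$ or $7$. By the factorisations above, such cycles come only from elements whose order is one of the five primes $p$ below. If $p$ divides $n$, the elements of order $p$ give $(p-1)/(2\ell(p))$ cycles, each of which lowers the sum by $9-\ell(p)$.
\[
\begin{array}{l|rrrrr}
p&7&11&31&43&127\\ \hline
\ell(p)&3&5&5&7&7\\
\text{number of cycles}&1&1&3&3&9\\
\text{loss from these cycles}&6&4&12&6&18\\
\text{running total of losses}&6&10&22&28&46
\end{array}
\]
In every column the running total is at most $p-1$. So, taking $p$ to be the largest of the five primes that divides $n$, it suffices to prove that $S>p-1$.

Write $n=pm$, where $m>1$ and $\gcd(m,6)=1$, so that $\phi(m)\ge4$. If $\ell(n)$ is even, then
\[
S=\frac{\phi(n)}2\ge\frac{(p-1)\phi(m)}2>p-1.
\]
If $\ell(n)$ is odd, then it is at least $15$, being a multiple of $3$, $5$ or $7$ that exceeds $9$. Also $5\nmid n$, because $\ell(5)=2$. Hence $m$ has a prime factor that is at least $7$, so $\phi(m)\ge6$ and
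\[
S=\frac{\phi(n)}2\left(1-\frac9{\ell(n)}\right)\ge\frac{\phi(n)}5\ge\frac{(p-1)\phi(m)}5>p-1.\qedhere
\]
\end{proof}

Orders $21$ and $33$ remain. The count modulo $3$ in the next proof is the one applied in \cite{BCHW} to Bose systems of order $v\equiv15\pmod{18}$. It is not enough for order $21$, so we combine it with a sum in $\Z_2^3$, as in Wilson's argument that no set of disjoint triples in a projective triple system misses exactly one point (see \cite{RC}). The system of order $21$ that we use is cyclic, and so is among those listed in \cite{MPR}.

\begin{lemma}\label{small}
For $k\in\{3,5\}$, some Steiner triple system of order $6k+3$ has at most $k$ disjoint parallel classes.
\end{lemma}

\begin{proof}
Define a set $Q$ of size $2k+1$, and an element $x\circ y\in Q$ for distinct $x,y\in Q$, by
\[
Q=\Z_2^3\setminus\{0\},\quad x\circ y=x+y\quad(k=3);\qquad\quad
Q=\Z_{11},\quad x\circ y=\tfrac12(x+y)\quad(k=5).
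\]
The Bose system on $Q\times\Z_3$ consists of the $2k+1$ \emph{vertical} triples $\{x\}\times\Z_3$ and the triples $\{(x,i),(y,i),(x\circ y,i+1)\}$ with $x\ne y$ and $i\in\Z_3$. It is a Steiner triple system because $\circ$ is commutative and $y\mapsto x\circ y$ permutes $Q\setminus\{x\}$ for each $x$.

Suppose that $t$ of the $2k+1$ triples of a parallel class are vertical. The second coordinates sum to $0$ on a vertical triple, to $1$ on any other triple, and to $0$ over all points. Hence $t\equiv2k+1\pmod3$. For $k=5$ this gives $t\ge2$, and for $k=3$ it gives $t\ge1$.

When $k=3$, the first coordinates sum to $x\ne0$ on $\{x\}\times\Z_3$, to $0$ on each non-vertical triple, and to $0$ over all points. This rules out $t=1$. So in both cases every parallel class uses at least two of the $2k+1$ vertical triples, and at most $k$ classes can be disjoint.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
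Let $v=6k+3\ge15$ with $v\notin\{45,75,129,513\}$. Some system of order $v$ has at most $k$ disjoint parallel classes, by Lemma~\ref{small} if $v\in\{21,33\}$ and by Lemmas~\ref{classes} and~\ref{count} otherwise. In a colouring of this system, at most $k$ colours appear on $2k+1$ triples, and each other colour appears on at most $2k$. So $3k+2$ colours account for at most
\[
2k(3k+2)+k=6k^2+5k
\]
triples. The system has $v(v-1)/6=6k^2+5k+1$ triples, so its chromatic index is at least $3k+3=(v+3)/2$.

Conversely, a system of order $3$ has chromatic index $1$. In a system of order $9$, a point outside a triple $T$ lies in four triples, exactly one of which misses $T$. So each of the twelve triples lies in exactly one parallel class, and the chromatic index is $4$. Both values are less than $(v+3)/2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bose}
R.~C. Bose, On the construction of balanced incomplete block designs, \emph{Ann. Eugenics} \textbf{9} (1939), 353--399.

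\bibitem{BCHW}
D.~Bryant, C.~J. Colbourn, D.~Horsley and I.~M. Wanless, Steiner triple systems with high chromatic index, \emph{SIAM J. Discrete Math.} \textbf{31} (2017), 2603--2611; arXiv:1702.00521.

\bibitem{BH}
D.~Bryant and D.~Horsley, Steiner triple systems without parallel classes, \emph{SIAM J. Discrete Math.} \textbf{29} (2015), 693--696; arXiv:1407.5766.

\bibitem{MS}
D.~W. Masser and P.~Shiu, On sparsely totient numbers, \emph{Pacific J. Math.} \textbf{121} (1986), 407--426.

\bibitem{MPR}
R.~A. Mathon, K.~T. Phelps and A.~Rosa, A class of Steiner triple systems of order 21 and associated Kirkman systems, \emph{Math. Comp.} \textbf{37} (1981), 209--222.

\bibitem{MR}
R.~Mathon and A.~Rosa, The 4-rotational Steiner and Kirkman triple systems of order 21, \emph{Ars Combin.} \textbf{17A} (1984), 241--250.

\bibitem{RW}
D.~K. Ray-Chaudhuri and R.~M. Wilson, Solution of Kirkman's schoolgirl problem, \emph{Proc. Sympos. Pure Math.} \textbf{19} (1971), 187--203.

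\bibitem{RC}
A.~Rosa and C.~J. Colbourn, Colorings of block designs, in \emph{Contemporary Design Theory} (J.~H. Dinitz and D.~R. Stinson, eds.), Wiley, 1992, 401--430.

\bibitem{Sch}
S.~Schreiber, Covering all triples on $n$ marks by disjoint Steiner systems, \emph{J. Combin. Theory Ser.~A} \textbf{15} (1973), 347--350.

\bibitem{Wil}
R.~M. Wilson, Some partitions of all triples into Steiner triple systems, in \emph{Hypergraph Seminar}, Lecture Notes in Math. \textbf{411}, Springer, 1974, 267--277.

\end{thebibliography}

\end{document}
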